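\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\str}[1]{\langle #1\rangle}

\title{Nonstandard truth can be unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
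We prove that a nonstandard model of arithmetic can have exactly one truth predicate, where any set obeying Tarski's recursion counts as a truth predicate and no induction is assumed. Indeed, every countable model of set theory has an $\omega$-nonstandard elementary extension in which every unstable structure has exactly one truth predicate, and in which a relational structure from the original model has exactly one just in case it is not $\omega$-stable. The real field determines its truth there, while the complex field does not.

The same construction shows that a countable theory extending $\PA$ guarantees a truth predicate on each of its models only if it defines one. In particular, a model of $\PA$ can have an inductive partial satisfaction class and no full satisfaction class. We conclude that the definiteness of truth does not characterize the standard model, and that there is an exact sense in which truth is a commitment of its own.
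\end{abstract}

\maketitle

\section{Introduction}

Tarski's recursion tells us when a sentence is true in a structure, given that we know this for simpler sentences. It is natural to suppose that nothing more is needed, so that to fix the structure and the sentences is to fix the truths. Hamkins and Yang \cite{HY} showed how this can fail. Two models of set theory may share their natural numbers, with addition and multiplication, while one holds true an arithmetic sentence that the other holds false. They concluded that definiteness of truth is a commitment going beyond definiteness of objects.

Their models are $\omega$-nonstandard, as they must be, and one may suspect that the phenomenon is simply nonstandardness in another form. We do not expect a recursion on an ill-founded relation to have a unique solution. For countable models of $\PA$ the suspicion is correct. The standard model has one truth predicate, and a countable nonstandard model has continuum many if it is computably saturated \cite{KKL} and none otherwise \cite{Lachlan}. But is the standard model the only model of arithmetic that determines its truth? Which structures can do so? And what does it take, beyond the countable case, for a model to have a truth predicate at all?

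We shall prove the following in $\ZFC$.
\begin{itemize}
\item A nonstandard model of arithmetic can have exactly one truth predicate (theorem \ref{thm:unique}).
\item Every countable model of set theory has an $\omega$-nonstandard elementary extension in which all unstable structures have unique truth predicates. For the relational structures of the original model, uniqueness fails in this extension exactly when the structure is $\omega$-stable (theorem \ref{thm:dichotomy}).
\item If every model of a countable theory extending $\PA$ admits an arithmetic truth predicate, then the theory proves that some one formula, with a parameter, defines a truth predicate (theorem \ref{thm:guarantee}).
\item A model of $\PA$ can have an inductive partial satisfaction class but no truth predicate. It can also have a truth predicate but none that makes all its induction axioms true (corollary \ref{cor:separations}).
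\end{itemize}
These results rest on one construction. Call a subset of a model \emph{locally coded} if its pattern of membership along each coded $\omega$-sequence is itself coded in the model. Arithmetic truth predicates on nonstandard models are always locally coded, and theorem \ref{thm:definable} provides computably saturated models in which every locally coded set is definable. The mathematics occupies sections \ref{sec:arithmetic} through \ref{sec:guarantee}, and in section \ref{sec:conclusions} we return to the philosophical question.

Let us say how this stands to earlier work. Incompatible truth predicates go back to Krajewski \cite{Krajewski}, and Wcis\l o \cite{Wcislo} shows how much freedom there is in the countable case. In the other direction there are the \emph{rather classless} models, in which a set is definable whenever all its bounded initial segments are coded. Kaufmann \cite{Kaufmann} built computably saturated ones from $\diamondsuit$, and Shelah \cite{Shelah78} removed that hypothesis; see \cite[chapter 10]{KS}. Rather classless models already give uniqueness among the \emph{inductive} truth predicates. But a general truth predicate need not have coded initial segments, and so that argument does not reach it. As for existence, Smith \cite{Smith} proved that a rather classless model of $\PA$ has no truth predicate, and \L e\l yk and Wcis\l o \cite{LW} proved that every nonstandard model with a truth predicate has an inductive partial satisfaction class; see also \cite{KW}. The converse of their theorem holds for countable models, and to our knowledge it has remained open in general. Corollary \ref{cor:separations} refutes it.

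Several of our tools are borrowed. Proposition \ref{prop:lachlan} is Lachlan's argument, as extended to nonstandard formulas by Smith. Lemma \ref{lem:enumeration} uses the generic enumerations of computable structure theory \cite{Knight,AKMS,Chisholm}. The plan of diagonalizing with $\diamondsuit$ and then eliminating it is that of Kaufmann and Shelah, and lemma \ref{lem:several} adapts the compactness method of Enayat and Visser \cite{EV}. Our construction differs from Kaufmann's in how it disposes of an unwanted set. In place of end-extending the model, we code an enumeration of the whole model, and then keep the pattern of the unwanted set out of the standard system ever afterward.

\section{Definite arithmetic truth}\label{sec:arithmetic}

We begin with arithmetic. Krajewski's theorem says that a model with an inductive truth predicate has an elementary extension with several of them. In the countable case it also has an extension of the opposite kind.

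\begin{theorem}\label{thm:unique}
Every countable model of $\PA$ with an inductive truth predicate has a nonstandard elementary extension, of size $\aleph_1$, with exactly one truth predicate. In particular, some nonstandard model of true arithmetic has exactly one truth predicate.
\end{theorem}

Before the proof, let us fix the definitions, which we shall need in two settings. In the \emph{arithmetic setting}, $M$ is a model of $\PA$, the structure $\cN$ is $M$ itself, and each element is named by its numeral. In the \emph{set-theoretic setting}, $M$ is a model of $\ZFC$, the structure $\cN$ is an element of $M$ in a standard finite language, and each of its elements is named by a constant symbol. We regard $\cN$ also as an actual structure, and when we speak of its theory, stability or saturation, we mean this actual structure and the standard formulas. The symbol $\omega$ denotes the actual natural numbers, and we call $M$ \emph{nonstandard} if it has other natural numbers besides these.

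In either setting, $M$ has its own formulas, built with $\neg$, $\wedge$ and $\exists$ and possibly containing names. The other connectives are abbreviations, and $\varphi(a)$ is the result of substituting the name of $a$ into $\varphi(x)$. The \emph{height} of a formula is $0$ if it is atomic, and otherwise one more than the greatest height of an immediate subformula. A \emph{truth predicate}, or full satisfaction class, for $\cN$ is a set $T$ of sentences of $M$ such that
\begin{enumerate}
\item an atomic sentence is in $T$ just in case $M$ evaluates it as true;
\item $\neg\sigma\in T$ just in case $\sigma\notin T$;
\item $\sigma\wedge\tau\in T$ just in case $\sigma\in T$ and $\tau\in T$;
\item $\exists x\,\varphi(x)\in T$ just in case $\varphi(a)\in T$ for some element $a$ of $\cN$.
\end{enumerate}
Nothing else is required of $T$. In the arithmetic setting, a set is \emph{inductive} if $M$ satisfies induction in the language with a predicate for it. By induction on $\omega$, a truth predicate respects Boolean combinations of standard size, and it agrees with actual satisfaction on standard formulas with names substituted for their variables.

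These four clauses already impose a form of saturation. We include the proof, in the form given to it by Kossak and Wcis\l o \cite{KW}, since we need it in both settings.

\begin{proposition}[Lachlan \cite{Lachlan}, Smith \cite{Smith}]\label{prop:lachlan}
Suppose that $T$ is a truth predicate for $\cN$, and that $\str{\beta_k(x)\mid k\leq b}$ is a sequence of formulas in $M$, with $b$ nonstandard. If the sets $B_k=\set{a\mid\beta_k(a)\in T}$ for $k\in\omega$ are nonempty and $B_0\supseteq B_1\supseteq\cdots$, then they have a common element.
\end{proposition}

\begin{proof}
Suppose not. Inside $M$, define formulas $\gamma_i(x)$ by recursion on $i$, beginning with $\gamma_0=\beta_0$. Given $\gamma_i$, form the sentences
$$\alpha_{i,0}=\neg\exists x\,\gamma_i(x),\qquad \alpha_{i,k}=\exists x\,(\gamma_i(x)\wedge\neg\beta_k(x))\quad\text{for }0<k<b.$$
Let $\delta_{i,b}=\beta_b$, and going downward let
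$$\delta_{i,k}=(\alpha_{i,k}\wedge\beta_k)\vee(\neg\alpha_{i,k}\wedge\delta_{i,k+1}).$$
Then put $\gamma_{i+1}=\delta_{i,0}$.

Let $G_i=\set{a\mid\gamma_i(a)\in T}$. For every $i$, standard or not, there is $k\in\omega$ with $\alpha_{i,k}\in T$, because either $G_i$ is empty or it has an element, which lies outside $B_k$ for all large $k\in\omega$. Let $\rho(i)$ be the least such $k$. Applying the Tarski clauses to the first $\rho(i)+1$ layers of $\gamma_{i+1}(a)$, we find that $G_{i+1}=B_{\rho(i)}$. This set is nonempty and is contained in $B_k$ for all $k\leq\rho(i)$, and so $\rho(i+1)>\rho(i)$. For nonstandard $i$, therefore, $\rho(i)>\rho(i-1)>\rho(i-2)>\cdots$ is an infinite descending sequence in $\omega$, a contradiction.
\end{proof}

All our countable languages will be taken to be computably presented. Let us say that an infinite structure $\cA$ \emph{codes sequences} if it comes with a computable list of formulas defining functions $c\mapsto(c)_n$, for $n\in\omega$, such that every finite sequence of elements has the form $(c)_0,\ldots,(c)_k$. Models of $\PA$ and their expansions code sequences in the usual way. So do models of $\ZFC$, where $(c)_n=c(n)$ if $c$ is a function defined at $n$, and otherwise $(c)_n=\emptyset$. The \emph{standard system} $\SSy(\cA)$ consists of the sets $\set{n\in\omega\mid(c)_n=(d)_n}$, for $c$ and $d$ in $\cA$. In a nonstandard model of $\PA$ or $\ZFC$, these are exactly the traces on $\omega$ of the sets that the model regards as finite. A subset $X$ of $\cA$ is \emph{locally coded} if
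$$\set{n\in\omega\mid(c)_n\in X}\in\SSy(\cA)\qquad\text{for every $c$ in }\cA.$$

\begin{proposition}\label{prop:local}
Every truth predicate on a nonstandard model of $\PA$ is locally coded.
\end{proposition}

\begin{proof}
Let $T$ be a truth predicate on $M$, and fix $c\in M$. Inside $M$, let $\sigma_n$ be $(c)_n$ if this is a sentence, and $0=1$ otherwise. We must show that $r=\set{n\in\omega\mid\sigma_n\in T}$ is in $\SSy(M)$. Let $\beta_k(x)$ be the conjunction of $x=x$ and the formulas
$$(\text{the $n$th binary digit of $x$ is }1)\leftrightarrow\sigma_n,\qquad\text{for }n<k.$$
For standard $k$, we have $\beta_k(a)\in T$ just in case the first $k$ digits of $a$ agree with $r$. By proposition \ref{prop:lachlan}, some $a$ agrees with $r$ at all standard digits, and this $a$ codes $r$.
\end{proof}

Our main construction is the following. Here and below, definable means definable with parameters.

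\begin{theorem}\label{thm:definable}
Every countable structure $\cA$ in a countable language that codes sequences has a computably saturated elementary extension $\cB$ of size $\aleph_1$ such that
\begin{enumerate}
\item every locally coded subset of $\cB$ is definable in $\cB$; and
\item every countable subset of $\cB$ is contained in $\set{(c)_n\mid n\in\omega}$ for some $c$ in $\cB$.
\end{enumerate}
\end{theorem}

No induction is assumed of $\cA$, which will matter in section \ref{sec:guarantee}. In a nonstandard model of arithmetic, a set with coded initial segments is locally coded, and so statement (1) strengthens the property of being rather classless. We shall prove the theorem in the next section, but let us first apply it.

\begin{proof}[Proof of theorem \ref{thm:unique}]
Let $\Tr$ be an inductive truth predicate on a countable $M\models\PA$, and let $\str{M^*,\Tr^*}$ be the extension of $\str{M,\Tr}$ given by theorem \ref{thm:definable}. By elementarity, $\Tr^*$ is an inductive truth predicate. If $T$ is any truth predicate on $M^*$, then $T$ is locally coded by proposition \ref{prop:local}, and hence definable in $\str{M^*,\Tr^*}$. We may therefore argue inside that structure, by induction on the height of $\sigma$, that $\sigma\in T$ just in case $\sigma\in\Tr^*$. So $T=\Tr^*$.
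\end{proof}

\section{The locally coded sets can all be definable}\label{sec:construction}

We shall prove theorem \ref{thm:definable} first from $\diamondsuit$ and then remove that assumption. Recall that a \emph{Scott set} is a nonempty family $\cX$ of subsets of $\omega$, closed under join and relative computability, which contains a path through each infinite binary tree that it contains. A structure is \emph{$\cX$-saturated} if the type of each finite tuple is in $\cX$, and every finitely satisfiable set of formulas $p(x,\vec a)$ with $p(x,\vec y)\in\cX$ is realized. Such a structure is computably saturated. If it codes sequences, then its standard system is $\cX$. Indeed, $\set{n\mid(c)_n=(d)_n}$ is computable from $\tp(c,d)$, and conversely, for $r\in\cX$ and any $d$, we may realize the type asserting that $(x)_n=(d)_n$ exactly when $n\in r$.

We use two classical facts.
\begin{enumerate}
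\item[(A)] If $\cX$ is a countable Scott set, then every consistent theory in $\cX$ has a countable $\cX$-saturated model. This is due to Wilmers; see \cite[chapter 15]{Kaye}.
\item[(B)] If $R$ is a countable set of reals, none computable from $z$, then there is a countable Scott set containing $z$ and disjoint from $R$. This follows by iterating the theorem of Jockusch and Soare \cite{JS} that every infinite $z$-computable binary tree has a path $p$ for which $z\oplus p$ computes no member of $R$.
\end{enumerate}

For a function $g$ from $\omega$ onto a structure $\cA$, let $D(g)$ be the set of formulas $\varphi(v_0,\ldots,v_k)$ such that $\cA\models\varphi[g(0),\ldots,g(k)]$. We identify the formulas computably with the natural numbers, so that $D(g)$ may serve as an oracle.

\begin{sublemma}\label{lem:enumeration}
Suppose that $\cA$ is countable and $\cX$-saturated, that $R$ is a countable set of reals disjoint from $\cX$, and that $X$ is a subset of $\cA$ not definable in $\cA$. Then there is $g$ from $\omega$ onto $\cA$ such that $D(g)$ computes neither $g^{-1}[X]$ nor any member of $R$.
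\end{sublemma}

\begin{proof}
We build $g$ as a union of finite tuples. For an oracle program $\Phi$ and a tuple $\vec b$ of length $m$, write $\Phi^{\vec b}(n)=i$ if $\Phi$ on input $n$ halts with output $i$, asking only about formulas with free variables among $v_0,\ldots,v_{m-1}$ and receiving the answers true of $\vec b$. Thus $\Phi^{D(g)}(n)=i$ just in case $\Phi^{\vec b}(n)=i$ for all sufficiently long initial segments $\vec b$ of $g$. By recording the conjunction $\psi$ of the answers used in each possible computation, we obtain a computably enumerable list of quadruples $(m,n,i,\psi)$, such that for $\vec b$ of length $m$ we have $\Phi^{\vec b}(n)=i$ just in case $\cA\models\psi[\vec b]$ for some listed $(m,n,i,\psi)$.

Suppose that $\vec a$ has been chosen so far, and that we wish to prevent $\Phi$ from computing $r\in R$. If some extension of $\vec a$ gives an incorrect output on some input, we pass to it. If there is an input on which no extension gives any output, there is nothing to do. Otherwise, we could compute $r(n)$ from $\tp(\vec a)$, by searching for a listed $(m,n,i,\psi)$ with $m\geq|\vec a|$ and $\cA\models\exists\vec w\,\psi(\vec a,\vec w)$. This is impossible, since $\tp(\vec a)\in\cX$ and $r\notin\cX$.

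Suppose next that we wish to prevent $\Phi$ from computing $g^{-1}[X]$. Let $n$ be the length of $\vec a$, so that $g(n)$ is the next value to be chosen. If some extension $\vec b$ of length greater than $n$ has an output $\Phi^{\vec b}(n)$ that does not correctly report whether $b_n\in X$, we pass to it. If there is an element $b$ such that no extension of $\vec a\,b$ gives any output on $n$, we pass to $\vec a\,b$. Suppose that neither case occurs, and consider the formulas
$$\exists\vec w\,\psi(\vec a,x,\vec w),\qquad\text{for listed $(m,n,i,\psi)$ with $m>n$}.$$
Since the first case fails, each of these defines a set either contained in $X$ or disjoint from $X$. Since the second case fails, these sets cover $\cA$. The list is computably enumerable, and so by computable saturation finitely many of the sets already cover $\cA$. But then $X$ is a finite union of definable sets, contrary to our assumption.

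There are countably many requirements. We meet them one at a time, appending the elements of $\cA$ in between so that $g$ is onto.
\end{proof}

\begin{sublemma}\label{lem:diamond}
Assume $\diamondsuit$, and let $\cA$ be as in theorem \ref{thm:definable}. There is a strictly increasing continuous elementary chain $\str{\cA_\alpha\mid\alpha<\omega_1}$ of countable elementary extensions of $\cA$, with union $\cB$, such that
\begin{enumerate}
\item $\cB$ is $\cX$-saturated for some Scott set $\cX$;
\item the domain $A_\alpha$ of $\cA_\alpha$ is $\set{(c_\alpha)_n\mid n\in\omega}$ for some $c_\alpha$ in $\cB$;
\item every locally coded subset of $\cB$ is definable.
\end{enumerate}
\end{sublemma}

\begin{proof}
Fix a $\diamondsuit$-sequence $\str{X_\alpha\mid\alpha<\omega_1}$. Along with the models, whose domains will be countable ordinals, we build increasing sequences of countable Scott sets $\cX_\alpha$ and countable sets $R_\alpha$ of forbidden reals. We maintain that $\cA_\alpha$ is $\cX_\alpha$-saturated and that $R_\alpha\cap\cX_\alpha=\emptyset$. To begin, let $\cX_0$ contain the elementary diagram of a copy of $\cA$ on $\omega$, obtain $\cA_0$ from fact (A), and let $R_0=\emptyset$. At limits we take unions, which preserves both conditions.

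At stage $\alpha$, let $X$ be $X_\alpha$ if this is an undefinable subset of $\cA_\alpha$, and otherwise let $X$ be any undefinable subset. Apply lemma \ref{lem:enumeration} to $\cA_\alpha$, $R_\alpha$ and $X$ to obtain $g$, and put
$$R_{\alpha+1}=R_\alpha\cup\{g^{-1}[X]\}.$$
By fact (B), there is a countable Scott set $\cX_{\alpha+1}$ containing $D(g)$ and disjoint from $R_{\alpha+1}$. It includes $\cX_\alpha=\SSy(\cA_\alpha)$, since $D(g)$ computes the type of every tuple of $\cA_\alpha$. Now consider the theory
$$\set{\varphi((c)_0,\ldots,(c)_k)\mid\varphi(v_0,\ldots,v_k)\in D(g)},$$
with a new constant $c$. This theory is computable from $D(g)$, and it is consistent because $\cA_\alpha$ codes every finite initial segment of $g$. By fact (A), it has a countable $\cX_{\alpha+1}$-saturated model $\str{\cA_{\alpha+1},c_\alpha}$. The map $g(n)\mapsto(c_\alpha)_n$ is an elementary embedding of $\cA_\alpha$ into $\cA_{\alpha+1}$, and we may take it to be an inclusion. The extension is proper, since computable saturation provides an element different from every $(c_\alpha)_n$.

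The union $\cB$ has domain $\omega_1$ and is $\cX$-saturated for $\cX=\bigcup_\alpha\cX_\alpha$. Suppose that $X\of\omega_1$ is not definable in $\cB$. For a club of $\alpha$ we have $A_\alpha=\alpha$ and $\str{\cA_\alpha,X\cap\alpha}\prec\str{\cB,X}$, and for these $\alpha$ the set $X\cap\alpha$ is not definable in $\cA_\alpha$. For one of them, $X_\alpha=X\cap\alpha$. At that stage we placed $\set{n\mid(c_\alpha)_n\in X}$ in $R_{\alpha+1}$, and so this set is not in $\cX=\SSy(\cB)$. Thus $X$ is not locally coded.
\end{proof}

Because each stage is enumerated by a single element, the locally coded sets are the uncountable branches of a tree. This allows us to use Shelah's method \cite{Shelah78} for eliminating $\diamondsuit$, which relies on two further facts.
\begin{enumerate}
\item[(C)] If a tree has no uncountable chain, then some c.c.c.~forcing adds a function from the tree to $\omega$ that is one-to-one on every chain \cite{BMR}.
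\item[(D)] If a sentence of $L_{\omega_1,\omega}(Q)$, where $Q$ means ``there are uncountably many,'' has a model in a forcing extension, then it has a model. This follows from Keisler's completeness theorem for that logic \cite{Keisler}, since a refutation would remain a refutation in the extension.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{thm:definable}]
We first write down a sentence $\Psi$ whose models have the properties we want. Add to the language constants for the elements of $\cA$, a unary predicate $C$, a binary relation $\lhd$, and ternary predicates $F_k$ for $k\in\omega$, which we regard as colors. Write $A(c)=\set{(c)_n\mid n\in\omega}$. Call a triple $t=(c,d,e)$ with $c\in C$ a \emph{code} if there is a set $Y\of A(c)$ such that
$$(c)_n\in Y\quad\text{just in case}\quad(d)_n=(e)_n,\qquad\text{for all }n\in\omega.$$
In this case write $c_t=c$ and $Y_t=Y$. The relations ``$x\in A(c)$,'' ``$t$ is a code'' and ``$x\in Y_t$'' are expressible in $L_{\omega_1,\omega}$. So there is a sentence $\Psi$ of $L_{\omega_1,\omega}(Q)$ asserting the following.
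\begin{enumerate}
\item[(a)] The elementary diagram of $\cA$ holds, and the reduct $\cB$ to the language of $\cA$ is computably saturated.
\item[(b)] The set $C$ is uncountable and linearly ordered by $\lhd$, each element having only countably many predecessors. The sets $A(c)$ for $c\in C$ increase along $\lhd$ and cover the domain.
\item[(c)] Every code has exactly one color.
\item[(d)] For every code $s$ there is a set $Z$ definable in $\cB$ with this property: if $t$ is a code of the same color as $s$, with $c_s\lhd c_t$ and $Y_t\cap A(c_s)=Y_s$, then $Y_t=Z\cap A(c_t)$.
\end{enumerate}

Suppose that we have a model of $\Psi$. By (b), it has size $\aleph_1$, and every countable subset lies in some $A(c)$. Let $X$ be locally coded. For each $c\in C$, choose a code $t$ with $c_t=c$ and $Y_t=X\cap A(c)$. Uncountably many of these codes have the same color, and their first coordinates are cofinal in $C$. Applying (d) to any one of them, we obtain a definable $Z$ that agrees with $X$ on $A(c)$ for cofinally many $c$. So $X=Z$, and $\cB$ is as required.

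By fact (D), it remains to find a model of $\Psi$ in a forcing extension. First force $\diamondsuit$, and take $\cB$, $\cX$ and the $c_\alpha$ from lemma \ref{lem:diamond}. With $C=\set{c_\alpha\mid\alpha<\omega_1}$ in its natural order, we have (a) and (b). Let $\mathbb T$ be the tree of pairs $(\alpha,Y)$ with $Y\of A_\alpha$ and $\set{n\mid(c_\alpha)_n\in Y}\in\cX$, where $(\alpha,Y)\leq(\beta,Y')$ if $\alpha\leq\beta$ and $Y'\cap A_\alpha=Y$. Each definable set $Z$ gives a branch $b_Z=\set{(\alpha,Z\cap A_\alpha)\mid\alpha<\omega_1}$.

Every uncountable chain in $\mathbb T$ lies on one of these branches. To see this, let $X$ be the union of the sets in the chain. Given $c$, choose $(\alpha,Y)$ in the chain with $c\in A_\alpha$. Every $(c)_n$ is equal to some $(c_\alpha)_m$, and we can find such an $m$ from $\tp(c,c_\alpha)$. So $\set{n\mid(c)_n\in X}$ is computable from this type together with $\set{m\mid(c_\alpha)_m\in Y}$, and it belongs to $\cX$. Thus $X$ is locally coded, and hence definable.

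List the definable sets without repetition as $Z_\xi$ for $\xi<\omega_1$. Distinct branches have countable intersection, and so we may choose $u_\xi\in b_{Z_\xi}$ lying on none of the earlier branches. The \emph{tails} $\set{u\in b_{Z_\xi}\mid u\geq u_\xi}$ are then pairwise disjoint. Let $\hat u=u_\xi$ if $u$ is in the $\xi$th tail, and let $\hat u=u$ if $u$ is in no tail. The subtree $\mathbb S=\set{\hat u\mid u\in\mathbb T}$ meets each $b_{Z_\xi}$ in a countable set, and so it has no uncountable chain. By fact (C), we may force, preserving $\omega_1$, to add $f:\mathbb S\to\omega$ that is one-to-one on chains. Give each node $u$, and each code for it, the color $f(\hat u)$. This provides (c).

To verify (d), suppose that $u<v$ have the same color. The nodes $\hat u$ and $\hat v$ are both at or below $v$, so they are comparable, and therefore equal. Thus $\hat v\leq u<v$, which means that $v$ is in some tail and $u$ is in the same tail. Since $u$ belongs to at most one tail, all the nodes above $u$ that have its color lie on a single branch $b_{Z_\xi}$. So $\Psi$ holds.
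\end{proof}

\section{Which structures determine their truth?}\label{sec:structures}

Hamkins and Yang prove that their phenomenon occurs for every sufficiently rich structure in a countable model of set theory \cite[corollary 6]{HY}. Uniqueness is just as widespread, and in the model we construct we can say exactly where it stops. We count finite structures as $\omega$-stable.

\begin{theorem}\label{thm:dichotomy}
Every countable model $M$ of $\ZFC$ has a computably saturated, and hence $\omega$-nonstandard, elementary extension $M^*$ of size $\aleph_1$ with the following properties.
\begin{enumerate}
\item Every unstable structure in $M^*$, in a finite language, has exactly one truth predicate.
\item If $\cN$ is a structure in $M$ in a finite relational language, then $\cN$ as interpreted in $M^*$ has exactly one truth predicate if and only if it is not $\omega$-stable.
\end{enumerate}
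\end{theorem}

We need a replacement for the binary digits used in proposition \ref{prop:local}. Write $\theta^1$ for $\theta$ and $\theta^0$ for $\neg\theta$. A \emph{splitting scheme} for a complete theory assigns a formula $\theta_s(x,\vec y_s)$ to each $s\in2^{<\omega}$, in such a way that for every $k$ the theory proves that there are parameters $\vec y_s$, for $|s|<k$, making all of the $2^k$ conjunctions
$$\bigwedge_{n<k}\theta_{s\restrict n}(x,\vec y_{s\restrict n})^{s(n)},\qquad s\in2^k,$$
satisfiable. A countable complete theory has a splitting scheme just in case it is not $\omega$-stable, and an unstable theory has one in which all the $\theta_s$ are the same formula; see \cite[chapter 6]{Marker} and \cite[II.2]{Shelah90}. We identify schemes and types with subsets of $\omega$ in the usual way.

\begin{sublemma}\label{lem:splitting}
Suppose that $\cN$ is a structure in a nonstandard model $M$ of $\ZFC$, and that the theory of $\cN$ has a splitting scheme in $\SSy(M)$. Then every truth predicate for $\cN$ is a locally coded subset of $M$.
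\end{sublemma}

\begin{proof}
The satisfaction relation of $M$ for $\cN$ is correct on standard formulas. So by overspill there are a nonstandard $b$ and a family $\str{\theta_s(x)\mid s\in2^{<b}}$ in $M$ of formulas with names, such that $M$ believes all the corresponding conjunctions to be satisfiable, and such that for standard $s$ the formula $\theta_s(x)$ is that of the scheme with names in place of $\vec y_s$. Each element $a$ of $\cN$ determines a sequence $r_a\in2^\omega$, where $r_a(n)=1$ just in case $\cN\models\theta_{r_a\restrict n}(a)$. Every finite binary sequence is an initial segment of some $r_a$. Also $r_a\in\SSy(M)$, since $M$ can carry out the same recursion for $b$ steps.

Let $T$ be a truth predicate and fix $c\in M$. Inside $M$, let $\sigma_n$ be $(c)_n$ if this is a sentence, and otherwise a fixed false standard sentence. Let $r\in2^\omega$ record which $\sigma_n$ are in $T$. For $k\leq b$, let $\beta_k(x)$ be the conjunction of $x=x$ and the formulas
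$$\Bigl(\bigwedge_{m<n}\sigma_m^{s(m)}\Bigr)\rightarrow\bigl(\theta_s(x)\leftrightarrow\sigma_n\bigr),\qquad\text{for $n<k$ and }s\in2^n.$$
For standard $n$, the antecedent is in $T$ exactly when $s=r\restrict n$. So for standard $k$ we have $\beta_k(a)\in T$ just in case $r_a\restrict k=r\restrict k$. By proposition \ref{prop:lachlan}, there is $a$ with $r_a=r$, and so $r\in\SSy(M)$.
\end{proof}

The $\omega$-stable structures behave differently because they become saturated.

\begin{sublemma}\label{lem:saturated}
For every complete $\omega$-stable theory in a finite language there is a countable set $P$ of reals with the following property. Suppose that $M$ is a nonstandard model of $\ZFC$, that $P\of\SSy(M)$, and that every countable subset of $M$ is contained in some $\set{(c)_n\mid n\in\omega}$. Then every model $\cN$ of the theory that belongs to $M$ is $\aleph_1$-saturated.
\end{sublemma}

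\begin{proof}
We may assume that the models of the theory are infinite. By $\omega$-stability, the theory has a countable saturated model $\cC$, there are only countably many $1$-types over $\cC$, and each such type $p$ is definable over a finite tuple $\vec d$ \cite[chapters 4 and 6]{Marker}. That is, there is a map $\varphi\mapsto\delta_\varphi$ on parameter-free formulas such that $\varphi(x,\vec b)\in p$ just in case $\cC\models\delta_\varphi(\vec b,\vec d)$. Let $P$ contain one such map for each $p$, together with the countably many complete types of finite tuples over the empty set.

Every type over a finite subset of $\cN$ is now coded in $M$, and so is realized, by overspill applied to the satisfaction relation of $M$. Thus $\cN$ is $\omega$-saturated. Consider a type over a countable subset of $\cN$. We may extend it to a complete type $p$ over a countable saturated $\cC'\prec\cN$. Since $\cC'\cong\cC$, this type is defined by one of our maps $\varphi\mapsto\delta_\varphi$, with some $\vec d$ in $\cC'$. Take a sequence $\str{b_n}$ in $M$ of elements of $\cN$ whose terms of standard index include all of $\cC'$.

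For each standard $k$, there is an $x$ in $\cN$ satisfying $\varphi(x,\vec b)\leftrightarrow\delta_\varphi(\vec b,\vec d)$ for the first $k$ formulas $\varphi$ and all tuples $\vec b$ from $b_0,\ldots,b_{k-1}$. Indeed, $\cC'$ satisfies that such an $x$ exists for any $k$ elements whatever, and hence so does $\cN$. Since the map $\varphi\mapsto\delta_\varphi$ is coded in $M$, overspill gives such an $x$ for some nonstandard $k$. This $x$ realizes $p$.
\end{proof}

A saturated structure has enough elements to supply the witnesses for a deviant truth predicate. Some care is needed in choosing them, since a single sentence of $M$ may name uncountably many elements.

\begin{sublemma}\label{lem:several}
Suppose that $M$ is a nonstandard model of $\ZFC$ of size $\aleph_1$, and that $\cN$ is an $\aleph_1$-saturated structure in $M$ in a finite relational language $L$. Then $\cN$ has more than one truth predicate.
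\end{sublemma}

\begin{proof}
Inside $M$, let $\tau_0$ be a true atomic sentence and let $\tau_{i+1}=\tau_i\wedge\tau_i$, so that $\tau_i$ has height $i$. Fix a nonstandard $h$ and let $\tau=\tau_h$. This sentence is true according to $M$. We shall find a truth predicate omitting it.

Let $F$ be the set of formulas of $M$, with names allowed, that have a standard number of free variables. Suppose that $\varphi(\vec x)$ and $\psi(\vec y)$ are in $F$, and consider the pairs $(\vec a,\vec b)$ for which $\varphi(\vec a)$ and $\psi(\vec b)$ are the same sentence. Comparing the two formulas symbol by symbol, we see that this set of pairs is either empty or defined by equations of the forms $x_i=y_j$, $x_i=a$ and $y_j=a$. If it is nonempty, then each variable is equated with at most one element $a$, and so there are only finitely many equations. Let $E_{\varphi\psi}(\vec x,\vec y)$ be their conjunction, or a contradiction if the set is empty. This is a standard formula, whose parameters are definable in $M$ from $\varphi$ and $\psi$.

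Expand $L$ by constants for the elements of $\cN$ and by a relation symbol $R_\varphi$ for each $\varphi\in F$,  with one place for each free variable. Let $\Sigma$ be the ordinary first-order theory consisting of
\begin{enumerate}
\item[(i)] the elementary diagram of $\cN$;
\item[(ii)] the Tarski clauses $R_\varphi\leftrightarrow\varphi$ for atomic $\varphi$, and $R_{\neg\varphi}\leftrightarrow\neg R_\varphi$, $R_{\varphi\wedge\psi}\leftrightarrow R_\varphi\wedge R_\psi$ and $R_{\exists v\varphi}\leftrightarrow\exists v\,R_\varphi$;
\item[(iii)] the axioms $E_{\varphi\psi}(\vec x,\vec y)\rightarrow(R_\varphi(\vec x)\leftrightarrow R_\psi(\vec y))$.
\end{enumerate}
In (ii) the variables are matched in the evident way, and all axioms are universally closed. The atomic clause makes sense because $L$ is relational. Let $K$ be either empty or a countable elementary submodel of $M$ containing $\cN$. Write $\Sigma_K$ for the axioms in (ii) and (iii) that use only symbols $R_\varphi$ with $\varphi\in K$. They mention only constants from $K$.

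\begin{claim}
Suppose that $\cD$ interprets $L$, all the constants, and the $R_\varphi$ with $\varphi\in K$, and that it satisfies \textup{(i)} and $\Sigma_K$. Then $\cD$ can be expanded to satisfy any given finite $\Sigma'\of\Sigma$. If $K$ is empty, we can also make $R_\tau$ false.
\end{claim}

To prove the claim, call a pair $(\varphi,\vec m)$ an \emph{instance}, where $\varphi\in F$ and $\vec m$ assigns elements of $\cD$ to its free variables. The immediate subinstances are the instances to which its Tarski clause refers. Let $(\varphi,\vec m)\sim(\psi,\vec n)$ if $\cD\models E_{\varphi\psi}(\vec m,\vec n)$. In $\cN$, the corresponding relation is identity of the resulting sentences. It is therefore an equivalence relation; equivalent instances have the same height and main operator; equivalent atomic instances have the same truth value; and corresponding immediate subinstances of equivalent instances are equivalent. For any given formulas these are first-order facts about $\cN$, and so they hold also in $\cD$.

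Call an instance \emph{old} if it is equivalent to some $(\chi,\vec n)$ with $\chi\in K$, and give it the truth value of $R_\chi(\vec n)$. This is well defined by the axioms (iii) in $\Sigma_K$. The immediate subinstances of an old instance are old, and the values obey the Tarski clauses by the axioms (ii) in $\Sigma_K$. Now let $H$ be the finite set of heights of the formulas $\varphi$ such that $R_\varphi$ occurs in $\Sigma'$. Among the instances that are not old, give the atomic ones their actual truth values, and declare the non-atomic ones false if their height is not in $H$. Evaluate the rest by the Tarski clauses, taking the heights in $H$ in increasing order. By induction along $H$, equivalent instances receive the same value. Interpreting the $R_\varphi$ by these values, we obtain an expansion of $\cD$ satisfying $\Sigma'$. If $K$ is empty, take a standard $j$ with $h-j\notin H$. Then $\tau_{h-j}$ is declared false, and so are $\tau_{h-j+1},\ldots,\tau_h$ in turn. This proves the claim.

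Taking $\cD=\cN$ and $K=\emptyset$, we see that $\Sigma+\neg R_\tau$ is consistent. Enumerate the formulas of $F$ with exactly one free variable as $\varphi_\xi$ for $\xi<\omega_1$. We build increasing countable sets $\Gamma_\xi$ of sentences, each consistent with $\Sigma$, beginning with $\Gamma_0=\{\neg R_\tau\}$ and taking unions at limits. At a successor stage we add the sentence
$$\exists x\,R_{\varphi_\xi}(x)\rightarrow R_{\varphi_\xi}(a)$$
for a suitable element $a$ of $\cN$, chosen as follows.

Let $K\prec M$ be countable and contain $\cN$, $\varphi_\xi$, and all the constants and subscripts occurring in $\Gamma_\xi$. Take a model of $\Sigma\cup\Gamma_\xi$, and in it an element $m$ that satisfies $R_{\varphi_\xi}$ if anything does. Let $\cD_0$ be the reduct of this model to $L$, the constants from $K$, and the $R_\varphi$ with $\varphi\in K$. By saturation, some $a$ in $\cN$ has the same $L$-type as $m$ over the constants from $K$. By compactness, there are then $\cD\succ\cD_0$ and an $L$-elementary embedding of $\cN$ into $\cD$ that respects those constants and sends $a$ to $m$. Use this embedding to interpret the remaining constants. Now $\cD$ satisfies (i), $\Sigma_K$, $\Gamma_\xi$ and the displayed sentence. By the claim, $\Gamma_{\xi+1}$ is consistent with $\Sigma$.

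Finally, take a model of $\Sigma\cup\bigcup_\xi\Gamma_\xi$, and let $T$ be the set of sentences $\sigma$ for which $R_\sigma$ holds in it. The atomic and propositional clauses for $T$ follow from (i) and (ii). By (iii) we have $R_\varphi(a)\leftrightarrow R_{\varphi(a)}$, and so the quantifier clause follows from (ii) and our choice of witnesses. Thus $T$ is a truth predicate, and $\tau\notin T$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:dichotomy}]
Only countably many complete theories arise from structures in $M$. For each of them choose a splitting scheme, if it is not $\omega$-stable, and otherwise a set $P$ as in lemma \ref{lem:saturated}. By compactness, $M$ has a countable elementary extension whose standard system contains all these reals. Apply theorem \ref{thm:definable} to this extension to obtain $M^*$.

Suppose that $\cN$ is an unstable structure in $M^*$, or a structure from $M$ that is not $\omega$-stable. Its theory has a splitting scheme in $\SSy(M^*)$, a computable one in the first case and the chosen one in the second. The set of sentences that $M^*$ believes true in $\cN$ is one truth predicate. Any truth predicate $T$ is locally coded by lemma \ref{lem:splitting}, hence definable in $M^*$, and hence a set in $M^*$ by separation. Since $\ZFC$ proves that the Tarski recursion has only one solution, $T$ is the predicate we already have.

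If instead $\cN$ is an $\omega$-stable relational structure from $M$, then in $M^*$ it is $\aleph_1$-saturated by lemma \ref{lem:saturated}, and it has more than one truth predicate by lemma \ref{lem:several}.
\end{proof}

\begin{corollary}\label{cor:examples}
In the model $M^*$, with operations regarded as relations,
\begin{enumerate}
\item $\str{\N,<}$ has exactly one truth predicate, but $\str{\N,S}$ has several;
\item $\str{\mathbb Z,+}$ has exactly one, but $\str{\mathbb Q,+}$ has several;
\item the real field has exactly one, but the complex field has several;
\item $\str{\mathrm{HC},\in}$, $\str{H_{\omega_2},\in}$ and every infinite $\str{V_\delta,\in}$ have exactly one.
\end{enumerate}
\end{corollary}

\begin{proof}
In each of the first three statements, the second structure is strongly minimal, and hence $\omega$-stable, while the first is not $\omega$-stable. The structures in statement (4) are unstable, since $\in$ linearly orders their finite ordinals.
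\end{proof}

\section{Truth cannot be guaranteed without being defined}\label{sec:guarantee}

We turn from uniqueness to existence. For countable models of $\PA$, computable saturation suffices for a truth predicate, and the truth predicate is obtained by an external construction. One might hope for a condition that suffices in all cardinalities, in the form of some auxiliary structure from which a truth predicate could again be built externally. The next theorem shows that any countable first-order theory of such auxiliary structure must already define a truth predicate.

\begin{theorem}\label{thm:guarantee}
Let $U$ be a theory in a countable language extending $\PA$, with no induction assumed for the new symbols. Let $\tau(T)$ be a sentence in the language of arithmetic with a predicate $T$, asserting that $T$ is a truth predicate and possibly more. The following are equivalent.
\begin{enumerate}
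\item The arithmetic part of every model of $U$ has an expansion satisfying $\tau(T)$.
\item The same holds for the models of $U$ of size $\aleph_1$.
\item There is a formula $\theta(x,p)$ in the language of $U$ such that $U$ proves $\exists p\ \tau(\set{x\mid\theta(x,p)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). Suppose that (3) fails. Then $U$ is consistent with all the sentences $\forall p\,\neg\tau(\set{x\mid\theta(x,p)})$ at once. For otherwise $U$ would prove a finite disjunction of their negations, and we could merge the finitely many formulas into one, by letting $p$ code both an index and a parameter. Take a countable model of $U$ and these sentences, and extend it to $\cB$ by theorem \ref{thm:definable}, using the arithmetic coding of sequences. If $T$ satisfies $\tau$ on the arithmetic part of $\cB$, then $T$ is locally coded by proposition \ref{prop:local}. So $T$ is definable in $\cB$, and by pairing it is definable from one parameter. This contradicts the added sentences. So (2) fails.
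\end{proof}

Statement (3) is relative truth definability in the sense of Fujimoto \cite{Fujimoto}, with a parameter allowed. The theorem says that when the target is a theory $\PA+\tau(T)$ of this kind, comparison by definability coincides with the comparison by classes of expandable models studied in \cite{LW}. Questions about uncountable models thereby become questions about proofs, and some of these are easily settled.

An \emph{inductive partial satisfaction class} on a model of $\PA$ is an inductive set obeying the Tarski clauses for all sentences of height at most some nonstandard number.

\begin{corollary}\label{cor:separations}
Every countable model $M$ of $\PA$ has elementary extensions of size $\aleph_1$, respectively in each case, which
\begin{enumerate}
\item have an inductive partial satisfaction class, but no truth predicate;
\item have a truth predicate, but none containing all the sentences that the model regards as induction axioms.
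\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $U$ consist of the elementary diagram of $M$, induction in the language with a new predicate $S$, the assertion that $S$ obeys the Tarski clauses up to height $c$, and the sentences $c>n$ for $n\in\omega$. Any finite part of $U$ holds in $M$ itself, with $c$ a standard number and $S$ a definable partial truth predicate. If $U$ proved that some formula defines a truth predicate from a parameter, then a finite part of $U$ would prove it, and $M$ would have a definable truth predicate. This contradicts Tarski's theorem. So by theorem \ref{thm:guarantee}, some model of $U$ of size $\aleph_1$ has no truth predicate.

For (2), let $U$ consist of the elementary diagram of $M$ and the assertion that a new predicate is a truth predicate. Let $\tau(T)$ say that $T$ is a truth predicate containing all induction axioms. Suppose that statement (3) of theorem \ref{thm:guarantee} holds. Then it is witnessed by a finite part of $U$, which we may take to consist of the Tarski clauses and a single sentence $\psi(\vec a)$ true in $M$ and implying $\mathrm{I}\Sigma_1$. This finite theory proves each standard induction axiom, since it proves that truth predicates are correct on each standard sentence. But the Tarski clauses are conservative over $\mathrm{I}\Sigma_1$ \cite{EV,Leigh}, and so the consistent sentence $\exists\vec x\,\psi(\vec x)$ implies $\PA$. No consistent arithmetic sentence does this, by the second incompleteness theorem and the fact that $\PA$ proves the local reflection principle for pure logic. So some model of $U$ of size $\aleph_1$ has no expansion satisfying $\tau$.
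\end{proof}

In the notation of axiomatic truth theory, statement (1) says that a model of $\PA$ expandable to $\mathrm{UTB}$ need not be expandable to $\mathrm{CT}^-$. The inclusion proved in \cite{LW} is therefore strict, and it is strict for every completion of $\PA$. Nothing changes if the quantifier clause is stated with all closed terms in place of numerals, since the proofs of propositions \ref{prop:lachlan} and \ref{prop:local} then apply with $a$ ranging over closed terms.

\section{Conclusions}\label{sec:conclusions}

Let us return to the question of whether the definiteness of a structure brings with it the definiteness of its truths.

\subsection{Definite truth and standardness}

One might hope to single out the intended model of arithmetic as the one on which the Tarski recursion has exactly one solution. Among countable models this succeeds, and if it succeeded in general, then to assert that arithmetic truth is definite would be the same as to assert that one's numbers are standard. Theorem \ref{thm:unique} shows that it does not succeed, even when all subsets of the model are allowed as candidates and the model satisfies true arithmetic. An inhabitant of the world $M^*$ who believes that there is only one way to assign truth values to her arithmetic sentences is right about this, even by our lights, although her numbers are ill-founded.

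This leaves the examples of Hamkins and Yang intact, and it helps them with the objection that they have merely exhibited nonstandardness. Indefiniteness of truth requires nonstandardness, but it does not follow from it.

\subsection{The role of a rich structure}

In the argument of Hamkins and Yang, it is the expressive power of a structure that makes its truth indefinite, by way of Tarski's undefinability theorem. In $M^*$, expressive power has the opposite effect. A structure with a binary tree of definable sets can record in one element the verdicts of a truth predicate on an entire coded sequence of sentences, and every rival predicate gives a sequence of verdicts that no element records. The $\omega$-stable structures of theorem \ref{thm:dichotomy} keep no such records, and it is their truth that remains open.

\subsection{Truth as a separate commitment}

Theorem \ref{thm:guarantee} gives an exact form to the thesis that truth is a commitment of its own. Suppose that we adopt a countable first-order theory of the numbers, in whatever expanded vocabulary we like, and that it ensures that the numbers admit a notion of truth. Then the theory itself defines such a notion, from a parameter. If we also accept induction for the whole vocabulary, then this notion is inductive, and our theory proves the consistency of $\PA$.

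\subsection{What remains open}

Our models have size $\aleph_1$, which is the least possible in theorem \ref{thm:unique} and corollary \ref{cor:separations}(1). We do not know whether there are such models in every uncountable cardinality. Also, the negative half of theorem \ref{thm:dichotomy} uses the saturation of the $\omega$-stable structures in $M^*$, and we do not claim it for arbitrary nonstandard models of set theory. It would be interesting to know whether an infinite $\omega$-stable relational structure can have a unique truth predicate in some other nonstandard world.

\begin{thebibliography}{AKMS89}

\bibitem[AKMS89]{AKMS} C. Ash, J. Knight, M. Manasse and T. Slaman. Generic copies of countable structures. \emph{Ann. Pure Appl. Logic} 42 (1989), 195--205.

\bibitem[BMR70]{BMR} J. Baumgartner, J. Malitz and W. Reinhardt. Embedding trees in the rationals. \emph{Proc. Nat. Acad. Sci. U.S.A.} 67 (1970), 1748--1753.

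\bibitem[Chi90]{Chisholm} J. Chisholm. Effective model theory vs. recursive model theory. \emph{J. Symbolic Logic} 55 (1990), 1168--1191.

\bibitem[EV15]{EV} A. Enayat and A. Visser. New constructions of satisfaction classes. In \emph{Unifying the Philosophy of Truth}, Springer, 2015, 321--335.

\bibitem[Fuj10]{Fujimoto} K. Fujimoto. Relative truth definability of axiomatic truth theories. \emph{Bull. Symbolic Logic} 16 (2010), 305--344.

\bibitem[HY]{HY} J. D. Hamkins and R. Yang. Satisfaction is not absolute. arXiv:1312.0670.

\bibitem[JS72]{JS} C. G. Jockusch and R. I. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem[Kau77]{Kaufmann} M. Kaufmann. A rather classless model. \emph{Proc. Amer. Math. Soc.} 62 (1977), 330--333.

\bibitem[Kay91]{Kaye} R. Kaye. \emph{Models of Peano Arithmetic}. Oxford University Press, 1991.

\bibitem[Kei70]{Keisler} H. J. Keisler. Logic with the quantifier ``there exist uncountably many.'' \emph{Ann. Math. Logic} 1 (1970), 1--93.

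\bibitem[KKL81]{KKL} H. Kotlarski, S. Krajewski and A. H. Lachlan. Construction of satisfaction classes for nonstandard models. \emph{Canad. Math. Bull.} 24 (1981), 283--293.

\bibitem[Kni86]{Knight} J. F. Knight. Degrees coded in jumps of orderings. \emph{J. Symbolic Logic} 51 (1986), 1034--1042.

\bibitem[Kra76]{Krajewski} S. Krajewski. Non-standard satisfaction classes. In \emph{Set Theory and Hierarchy Theory}, Lecture Notes in Math. 537, Springer, 1976, 121--144.

\bibitem[KS06]{KS} R. Kossak and J. H. Schmerl. \emph{The Structure of Models of Peano Arithmetic}. Oxford University Press, 2006.

\bibitem[KW21]{KW} R. Kossak and B. Wcis\l o. Disjunctions with stopping conditions. \emph{Bull. Symbolic Logic} 27 (2021). arXiv:1810.07437.

\bibitem[Lac81]{Lachlan} A. H. Lachlan. Full satisfaction classes and recursive saturation. \emph{Canad. Math. Bull.} 24 (1981), 295--297.

\bibitem[Lei15]{Leigh} G. E. Leigh. Conservativity for theories of compositional truth via cut elimination. \emph{J. Symbolic Logic} 80 (2015), 845--865.

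\bibitem[\L W17]{LW} M. \L e\l yk and B. Wcis\l o. Models of weak theories of truth. \emph{Arch. Math. Logic} 56 (2017), 453--474. arXiv:1712.00471.

\bibitem[Mar02]{Marker} D. Marker. \emph{Model Theory: An Introduction}. Springer, 2002.

\bibitem[She78]{Shelah78} S. Shelah. Models with second order properties II. Trees with no undefined branches. \emph{Ann. Math. Logic} 14 (1978), 73--87.

\bibitem[She90]{Shelah90} S. Shelah. \emph{Classification Theory and the Number of Non-Isomorphic Models}, second edition. North-Holland, 1990.

\bibitem[Smi89]{Smith} S. T. Smith. Nonstandard definability. \emph{Ann. Pure Appl. Logic} 42 (1989), 21--43.

\bibitem[Wci22]{Wcislo} B. Wcis\l o. Full satisfaction classes, definability, and automorphisms. \emph{Notre Dame J. Form. Log.} 63 (2022). arXiv:2104.09969.

\end{thebibliography}

\end{document}
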